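\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{Rad}}
\newcommand{\prad}{\operatorname{PRad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\asp}{\operatorname{sp}}
\newcommand{\cstar}{C$^*$}

\begin{document}
\title[Radicals of analytic crossed products]{Radicals of analytic crossed
products over locally compact abelian groups}
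\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Math.\ Subject Classification.} Primary: 47L65;
Secondary: 46H10, 46L55.}

\begin{abstract}
We determine the Jacobson radical of the analytic crossed product given by
any action of a locally compact abelian group on a \cstar-algebra and any
open subsemigroup of the group. It is the common kernel of the `recurrent'
irreducible representations, of which there is one family for each face of
the semigroup. The result holds for all analytic subalgebras of abelian
\cstar-dynamical systems. For commutative coefficients or discrete groups
the radical can be read off from the action on the primitive ideal space;
in general it cannot. For the irreversible systems of Donsig, Katavolos and
Manoussos we remove the hypothesis of metrisability and find the closure of
the prime radical. This can be smaller than the Jacobson radical, which
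answers their question.
\end{abstract}

\maketitle

An analytic crossed product records the direction of time in a dynamical
system, and its Jacobson radical measures the failure of the system to
return. Arveson and Josephson~\cite{AJ} asked whether this radical can be
nonzero. Donsig, Katavolos and Manoussos~\cite[Theorem~18]{DKM} computed it
for $C_0(X)\times_\phi\bbZ_+^d$ with $X$ metrisable: an element is in the
radical exactly when each of its Fourier coefficients vanishes on a suitable
set of recurrent points. They left open whether the radical is always the
closure of the prime radical.

Here we compute the Jacobson radical for an arbitrary \cstar-algebra, an
arbitrary action of a locally compact abelian group, and an arbitrary open
subsemigroup. In this generality, recurrence of points or of primitive
ideals is the wrong notion. There is an action of $\bbR^2$ on the compact
operators whose analytic crossed product is a radical algebra, although the
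primitive ideal space is a single point. What matters is recurrence of
representations.

The result is simplest for a nonempty open convex cone $S\subseteq\bbR^d$.
Let $\alpha$ be an action of $\bbR^d$ on a \cstar-algebra $C$. Write
$C\times_\alpha S$ and $T_q$ for the closures of $C_c(S,C)$ and
$C_c(q+S,C)$ in $C\rtimes_\alpha\bbR^d$. Call an irreducible representation
of $C\rtimes_\alpha\bbR^d$ \emph{recurrent} if it has a vector state whose
restrictions to the spaces $T_q$, $q\in S$, have norms bounded away from zero.

\begin{theorem}\label{cone}
Let $I$ be the ideal of all elements of $C$ which act as zero in every
recurrent representation. Then
\[ \rad(C\times_\alpha S)=I\times_\alpha S. \]
\end{theorem}

Our main result, Theorem~\ref{main}, treats every open semigroup, by using
one family of recurrent representations for each of its faces. It also
allows any action of the dual group in place of the dual action on a crossed
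product. No separability is assumed. If $C$ is commutative or the group is
discrete, the answer can be expressed by centres of the action on the
primitive ideal space (Theorem~\ref{centre}).

The maps in~\cite{DKM} need not be invertible, and we treat that setting
separately. We state the outcome for $d=1$; the general case is
Theorem~\ref{irrev}. Let $X_r$ be the set of recurrent points. Let $X_m$ be
the set of points $x$ such that, for every neighbourhood $V$ of $x$ and every
$N$, some orbit visits $V$ at least $N$ times.

\begin{theorem}\label{one}
Let $\phi$ be a continuous proper map of a locally compact Hausdorff space
$X$ to itself, and let $\mcA=C_0(X)\times_\phi\bbZ_+$. Then
\begin{align*}
\rad\mcA&=\Bigl\{\sum_{n\ge1}U^nf_n\in\mcA: f_n|_{X_r}=0
 \text{ for all }n\Bigr\},\\
\overline{\prad\mcA}&=\Bigl\{\sum_{n\ge1}U^nf_n\in\mcA: f_n|_{X_m}=0
 \text{ for all }n\Bigr\}.
\end{align*}
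These ideals can differ, even for a homeomorphism of a countable compact space.
\end{theorem}

In this setting the Jacobson radical is reached by factoring out the closure
of the prime radical transfinitely often, and every countable ordinal occurs
as the number of steps required.

The role of wandering sets was discovered by Muhly~\cite{Mu}.
Peters~\cite{Pe1,Pe2} studied the ideal structure, including the closure of
the prime radical, with the fullest results for free actions of $\bbZ_+$.
Mastrangelo, Muhly and Solel~\cite{MMS} located the radical of analytic
subalgebras of groupoid \cstar-algebras, using a construction of
Donsig~\cite{Do}. After~\cite{DKM}, Davidson and Katsoulis~\cite{DK}
characterised semisimplicity for classical actions of free semigroups, and
Wiart~\cite{Wi} found the radical for a large class of discrete semigroup
actions on simple \cstar-algebras. Katsoulis and Ramsey~\cite{KR} studied
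analytic crossed products over ordered locally compact abelian groups, and
parametrised the ideals invariant under the dual action. We do not consider
noninvertible actions on noncommutative algebras.

The proof in~\cite{DKM} uses positive coefficients to show that elements lie
outside the radical, and nilpotent ideals to show that they lie inside it.
Both steps have to be replaced. In Section~1 we use an ideal of the bidual
to obtain algebraically irreducible representations. This is in the spirit
of the F.~and M.~Riesz theorems of Forelli~\cite{Fo} and Arveson~\cite{Ar},
and of the structure theorem for free semigroup algebras~\cite{DKP}.
Section~2 introduces ideals which are wandering only asymptotically, and
proves the main theorem. Section~3 relates it to centres, and Section~4 deals
with irreversible systems and the prime radical.

\subsection{Analytic Subalgebras and Crossed Products}
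Let $G$ be a locally compact abelian group, and let $\theta$ be an action of
$\widehat G$ on a \cstar-algebra $B$. All group actions are point-norm
continuous. For $g\in L^1(\widehat G)$ put
\[ \theta_g=\int g(\gamma)\theta_\gamma\,d\gamma,\qquad
 \hat g(s)=\int g(\gamma)\gamma(s)\,d\gamma . \]
The Arveson spectrum $\asp(b)\subseteq G$ is the common zero set of the
functions $\hat g$ with $\theta_g(b)=0$. We call $b$ \emph{band-limited} if
$\asp(b)$ is compact. For open $O\subseteq G$, let $B(O)$ be the closure of
the band-limited elements with $\asp(b)\subseteq O$. This is an invariant
subspace. We use the following standard facts \cite{Ar},
\cite[Chapter~8]{Ped}: $B(G)=B$, $B(O)B(O')\subseteq B(O+O')$,
$\asp(\theta_g(b))\subseteq\supp\hat g\cap\asp(b)$, and $\theta_g(b)=b$ if
$\hat g=1$ near $\asp(b)$. We identify $B(O)^{**}$ with the weak$^*$ closure
of $B(O)$ in $B^{**}$; these spaces obey the same rule for products.

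\begin{definition}
Let $S$ be a nonempty open subsemigroup of $G$. The \emph{analytic
subalgebra} associated to $S$ is $B(S)$.
\end{definition}

The main example is $B=C\rtimes_\alpha G$. It is the closure of the integrals
$\int U_sF(s)\,ds$ with $F\in C_c(G,C)$, where $cU_s=U_s\alpha_s(c)$, and
$\theta_\gamma$ multiplies $F$ by $\gamma$. Here $B(O)$ is the closure of
$C_c(O,C)$, and $B(S)$ is the \emph{analytic crossed product}
$C\times_\alpha S$.

A \emph{face} of $S$ is a nonempty set $Q\subseteq S$ such that, for
$s,t\in S$, we have $s+t\in Q$ if and only if $s,t\in Q$. An open convex cone
has itself as its only face. The faces of $\bbZ_+^d$ are the semigroups
$\bbZ_+^J$ with $J\subseteq\{1,\dots,d\}$.

A face is open: if $t\in Q$ and $s$ is near $t$, then $s$ and $2t-s$ are in
$S$, so $s\in Q$. Thus $G_Q=Q-Q$ is an open subgroup, and $Q=S\cap G_Q$.
Averaging over the compact group $G_Q^\perp$ gives a conditional expectation
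$\Phi_Q$ of $B$ onto the \cstar-algebra $B_Q=B(G_Q)$. It maps $B(O)$ onto
$B(O\cap G_Q)$. We have $B(S)=B(Q)\oplus B(S\setminus Q)$, and the second
summand is an ideal, so $\Phi_Q$ is multiplicative on $B(S)$.

We direct $Q$ by declaring the elements of $q+Q$ to be larger than $q$. The
open sets $Q-q$ increase and cover $G_Q$, so
\begin{equation}\label{absorb}
q+K\subseteq Q\quad\text{for all large }q,\text{ whenever }
K\subseteq G_Q\text{ is compact.}
\end{equation}
We call $Q$ \emph{countably generated} if it has a countable cofinal subset.
This is automatic when $G$ is second countable.

\subsection{Radicals and Spectral Radii}
The Jacobson radical $\rad\mcA$ of a Banach algebra is the intersection of
the kernels of its algebraically irreducible representations. It contains
every ideal of quasinilpotent elements. By a theorem of Dixon~\cite{Di} (see
also \cite[Theorem~4.4.11]{Pa}), the prime radical $\prad\mcA$ of a Banach
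algebra is the union of its nilpotent ideals. Define closed ideals
$\mcP_\nu$, for ordinals $\nu$, by
\[ \mcP_0=0,\qquad
 \mcP_{\nu+1}/\mcP_\nu=\overline{\prad(\mcA/\mcP_\nu)}, \]
taking the closure of the union at limit ordinals. They all lie in
$\rad\mcA$. Their eventual value $\mcP_\infty$ is the closed Baer radical;
see~\cite{ST}.

Write $r$ for the spectral radius. We shall use two elementary observations.

(A) For a closed ideal $\mcJ$, we have $r(a+\mcJ)\ge1$ if and only if
$\dist(a^n,\mcJ)\ge1$ for all $n$; otherwise these distances decay
exponentially. Hence the condition $r(a+\mcJ)\ge1$ passes to the closure of
the union of a chain of ideals.

(B) Let $M,M',M''$ be subspaces with $MM'\subseteq M''$. If $\|a_n\|$ and
$\|b_n\|$ grow subexponentially, while $\dist(a_n,M)$ and $\dist(b_n,M')$
decay exponentially, then $\dist(a_nb_n,M'')$ decays exponentially.

\section{Recurrence and Representations}

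Fix a face $Q$, and for $q\in Q$ put $T_q=B(q+Q)$. These \emph{tails} form a
decreasing net of closed ideals of $B(Q)$.

\begin{definition}
An irreducible representation $\rho$ of $B_Q$ is \emph{$Q$-recurrent} if it
has a vector state $\omega$ with $\inf_{q\in Q}\|\omega|_{T_q}\|>0$. The
intersection of the kernels of all $Q$-recurrent representations is denoted
by $N_Q$. If there are none, then $N_Q=B_Q$.
\end{definition}

For a homeomorphism and $Q=\bbZ_+$, the representation on $L^2$ of an ergodic
invariant probability measure is recurrent. The representation on $\ell^2$
of an infinite orbit is not.

Until Theorem~\ref{main} we work inside $B_Q$, on which $\theta$ induces an
action of the dual of $G_Q$. So we \emph{assume that $G=G_Q$ and $B=B_Q$},
and say `recurrent' for `$Q$-recurrent'. Representations of $B$ are extended
normally to $B^{**}$. By \eqref{absorb} and density of the band-limited
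elements,
\begin{equation}\label{tail}
\lim_{q'}\ \sup\{\dist(aba',T_q):b\in T_{q'},\ \|b\|\le1\}=0
\quad(a,a'\in B,\ q\in Q).
\end{equation}

\begin{lemma}\label{trans}
Let $\rho$ be a recurrent representation on $\mcH$. For $q\in Q$ and
$\xi,\eta\in\mcH$,
\[ \sup\{|\langle\rho(b)\xi,\eta\rangle|:b\in T_q,\ \|b\|\le1\}
 =\|\xi\|\,\|\eta\|. \]
Moreover, $\rho(T_q)\xi=\mcH$ whenever $\xi\ne0$.
\end{lemma}

\begin{proof}
By \eqref{absorb}, the weak$^*$ closed space $\mcT=\bigcap_qT_q^{**}$ is
invariant under left and right multiplication by band-limited elements. It
is therefore an ideal of $B^{**}$, and $\mcT=zB^{**}$ for a central
projection $z$.

Choose contractions $b_q\in T_q$ and a vector state $\omega$ of $\rho$ with
$\inf_q|\omega(b_q)|>0$. A weak$^*$ cluster point of $(b_q)$ lies in $\mcT$
and is not killed by $\rho$. As $\rho$ is irreducible, $\rho(z)=1$. Thus
every contraction on $\mcH$ is the image of a contraction in $T_q^{**}$, and
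the formula follows from Goldstine's theorem.

For $\xi\ne0$, the formula says that the map $b\mapsto\rho(b)\xi$ from $T_q$
to $\mcH$ has an adjoint which is bounded below. Hence the map is onto.
\end{proof}

\begin{lemma}\label{quot}
Let $J$ be a $\theta$-invariant closed ideal of $B$. An irreducible
representation of $B/J$ is recurrent if and only if it is recurrent as a
representation of $B$.
\end{lemma}

\begin{proof}
It suffices to show that, for open $O$, the unit ball of $B(O)$ has dense
image in the unit ball of $(B/J)(O)$. Let $\bar b\in B/J$ be band-limited,
with $\asp(\bar b)\subseteq O$ and $\|\bar b\|<1$. Applying a suitable
$\theta_g$ to any lift, we get a band-limited lift $b$ with
$\asp(b)\subseteq O$.

Now choose $g\ge0$ of integral $1$, with $\supp\hat g$ compact and
$\supp\hat g+\asp(b)\subseteq O$. If $(u_i)$ is an increasing approximate
unit of $J$, then so is $(\theta_g(u_i))$. The elements $b-\theta_g(u_i)b$
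are lifts of $\bar b$ in $B(O)$, and their norms tend to $\|\bar b\|$.
\end{proof}

\section{Wandering Ideals and the Jacobson Radical}

\begin{definition}
A closed ideal $I$ of $B$ is \emph{wandering} if
\[ \lim_q\ \sup\{\|jbj'\|:b\in T_q,\ \|b\|\le1\}=0
 \quad\text{for all }j,j'\in I. \]
\end{definition}

By Goldstine's theorem, the supremum is unchanged if $T_q$ is replaced by
$T_q^{**}$. By Lemma~\ref{trans}, recurrent representations kill wandering
ideals.

For a converse we need two theorems of Choquet \cite[25.13 and 27.9]{Ch}:
the extreme points of a compact convex set form a Baire space, and the open
slices containing an extreme point form a neighbourhood base at that point.
We apply them to the set of positive functionals on $B$ of norm at most one,
whose extreme points are $0$ and the pure states.

\begin{lemma}\label{baire}
Let $Q$ be countably generated. If $N_Q\ne0$, then $B$ has a nonzero
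wandering ideal. Consequently, $N_Q$ is the smallest $\theta$-invariant
closed ideal $J$ such that $B/J$ has no nonzero wandering ideal.
\end{lemma}

\begin{proof}
The pure states not vanishing on $N_Q$ form a nonempty open set of pure
states. Their representations are not recurrent, so this set is covered by
countably many of the closed sets $\{\omega:\|\omega|_{T_q}\|\le1/4\}$. One
of these therefore contains all the pure states in some open slice which
contains a pure state and omits $0$. In other words, there are $q\in Q$,
$h=h^*\in B$ and $\lambda\ge0$ such that $d=(h-\lambda)_+$ is nonzero, and
$\|\omega|_{T_q}\|\le1/4$ for every pure state $\omega$ with
$\omega(h)>\lambda$.

Let $w\in D=\overline{dBd}$. Some pure state $\omega$ of $D$ has
$|\omega(w)|\ge\|w\|/2$. Extend it to a pure state of $B$. The spectral
measure of $h$ in this state is concentrated on $(\lambda,\infty)$, so
$\omega(h)>\lambda$. For every $b\in T_q$ we get
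\[ \tfrac12\|w\|\le\tfrac14\|b\|+\|w-b\|
 \le\tfrac14\|w\|+\tfrac54\|w-b\|. \]
Hence $\|w\|\le5\dist(w,T_q)$ for all $w\in D$. Take $w=daba'd$, with
$a,a'\in B$ fixed and $b$ a contraction in $T_{q'}$. By \eqref{tail},
$\|w\|\to0$ as $q'$ increases, uniformly in $b$. So the closed ideal
generated by $d$ is wandering.

The ideal $N_Q$ is invariant because the tails are. By Lemma~\ref{quot},
$B/N_Q$ has a faithful family of recurrent representations, so it has no
nonzero wandering ideal. If $B/J$ has none, then its recurrent
representations form a faithful family by the first part, and
Lemma~\ref{quot} gives $N_Q\subseteq J$.
\end{proof}

The next proposition is the key step. The difficulty is that a wandering
ideal need not be invariant, whereas Lemma~\ref{quot} controls the tails only
in quotients by invariant ideals. In place of a non-invariant quotient, we
localise with a band-limited central element of the bidual.

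\begin{proposition}\label{key}
Let $Q$ be countably generated. Suppose that $x\in B(Q)$ has $r(x)=1$, and
that $r(x+T_q)<1$ in $B(Q)/T_q$ for every $q\in Q$. Then $x\notin N_Q$.
\end{proposition}

\begin{proof}
Suppose that $x\in N_Q$. By (A) and Zorn's lemma there is a closed ideal $L$
of $B$ which is maximal subject to $r(x+L)=1$. By Lemma~\ref{quot}, all our
assumptions pass to the quotient by $\bigcap_\gamma\theta_\gamma(L)$, so we
may suppose this intersection to be zero.

Lemma~\ref{baire} gives a nonzero wandering ideal $I$. The ideals
$\theta_\gamma(I)$ are wandering too, and they cannot all lie in $L$. So we
may assume that $I\not\subseteq L$, and then $r(x+(L+I))<1$. After replacing
$x$ by a power, we can write
\[ x=j+e,\qquad j\in I,\quad\|e+L\|<1/4. \]
A noninvertible element of a unital \cstar-algebra is noninvertible in some
irreducible representation. Hence there is an irreducible representation
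$\rho$ of $B$ with $\rho(L)=0$ and $r(\rho(x))=1$.

Let $p\in B^{**}$ be the central support of $(|e|-3/4)_+$, so that
$\|(1-p)e\|\le3/4$.

\medskip\noindent\textbf{Claim 1.}
There are a relatively compact open set $W\ni0$ in $G$ and an element
$\chi\in B(W)^{**}$, central in $B^{**}$, such that
\[ 0\le\chi\le1,\qquad\rho(\chi)=1,\qquad\|p\chi\|\le3/4. \]

\noindent\emph{Proof of Claim 1.}
Let $(u_i)$ be an increasing approximate unit of the ideal generated by
$(|e|-1/2)_+$. Its supremum is a central projection $z\in B^{**}$ with
$\|(1-z)e\|\le1/2$. Let
$\Omega=\{\gamma:\|\theta_\gamma(e)-e\|<1/4\}$. For $\gamma\in\Omega$ we have
$\|\rho(\theta_\gamma(e))\|<1/2$ and $\|(1-\theta_\gamma(z))e\|\le3/4$.
Therefore
\[ \rho(\theta_\gamma(z))=0\quad\text{and}\quad p\le\theta_\gamma(z)
 \qquad(\gamma\in\Omega). \]

Choose $g\ge0$ of integral $1$, with $\int_\Omega g\ge3/4$ and $\supp\hat g$
contained in a relatively compact open set $W_0$. (Take $g=|f|^2$ for a
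suitable $f\in L^2(\widehat G)$ with compactly supported transform.) The net
$\theta_g(u_i)$ increases to an element $\chi_0\in B(W_0)^{**}$. Monotone
convergence holds for nets of continuous functions and Radon measures, so
\[ \psi(\chi_0)=\int g(\gamma)\,\psi(\theta_\gamma(z))\,d\gamma \]
for positive $\psi\in B^*$, and hence for all $\psi\in B^*$. It follows that
$\chi_0$ is central, that $0\le\chi_0\le1$, that $p\chi_0\ge\frac34p$, and
that $\rho(\chi_0)$ is a scalar $c\in[0,1/4]$. The same argument with an
approximate unit of $B$ shows that $1\in B(W_0)^{**}$. Now take
$\chi=1-(\chi_0-c)^2$ and $W=W_0+W_0$.

\medskip\noindent\textbf{Claim 2.}
For some $m\ge1$, the element $v=\chi x^{2m}$ satisfies
\[ \sum_{n\ge0}\dist(v^n,T_q^{**})<\infty\qquad\text{for every }q\in Q. \]

\noindent\emph{Proof of Claim 2.}
Choose $q_0$ with $q_0+W+W\subseteq Q$. The norms $\|x^m\|$ grow
subexponentially and $\dist(x^m,T_{q_0})$ decays exponentially. So we can fix
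$m$ and write $x^m=y+y'$, where $y\in T_{q_0}$, $y'\in B(Q)$ and
$\|y'\|\max(1,\|y\|)\le1/16$.

Expand $x^{mn}=(y+y')^n$ into words. A word with $k\ge n/2$ letters $y$ lies
in $B(kq_0+Q)$, so its product with $\chi^n$ lies in $B(Q)^{**}$ by the
choice of $q_0$. Every other word has norm at most $4^{-n}$. Thus
\[ \dist(\chi^nx^{mn},B(Q)^{**})\le2^{-n}. \]
For any $q$, the distance from $x^{mn}$ to $T_q$ also decays exponentially.
Since $v^n=(\chi^nx^{mn})x^{mn}$ and $B(Q)^{**}T_q\subseteq T_q^{**}$, the
claim follows from (B).

\medskip
We have $\|v^n\|\le\|x^{2mn}\|$ and $\rho(v)=\rho(x)^{2m}$, so $r(v)=1$. Take
$\zeta$ of modulus one in the spectrum of $v$, and put
\[ R_k=\bigl((1+1/k)\zeta-v\bigr)^{-1},\qquad b_k=R_k/\|R_k\|. \]
Then $\|R_k\|\ge k$, and so $(\zeta-v)b_k=b_k(\zeta-v)\to0$ in norm. By
Claim~2 and the Neumann series, $\dist(R_k,T_q^{**})$ is bounded in $k$.
Hence $\dist(b_k,T_q^{**})\to0$ for every $q$.

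The element $j'=x^{2m}-e^{2m}$ lies in the wandering ideal $I$. It follows
that $j'b_kj'\to0$. Put
\[ w=\zeta-\chi e^{2m}=(\zeta-v)+\chi j'. \]
Then $wb_kw\to0$. As $\|(1-p)e\|<1$, the element $(1-p)w$ is invertible in
$(1-p)B^{**}$, and so $(1-p)b_k\to0$. On the other hand $r(pv)\le3/4$, so
$(pR_k)$ is bounded and $pb_k\to0$. This contradicts $\|b_k\|=1$.
\end{proof}

We now drop the assumption that $G=G_Q$ and let the face vary.

\begin{theorem}\label{main}
Let $G$ be a locally compact abelian group, $\theta$ an action of
$\widehat G$ on a \cstar-algebra $B$, and $S$ a nonempty open subsemigroup of
$G$. For each face $Q$ of $S$ and each $Q$-recurrent representation $\rho$,
the map $\rho\circ\Phi_Q$ is an algebraically irreducible representation of
$B(S)$. The radical is the common kernel of these representations:
\[ \rad B(S)=\{a\in B(S):\Phi_Q(a)\in N_Q\text{ for every face }Q\}. \]
It suffices to use the countably generated faces.
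\end{theorem}

\begin{proof}
The map $\Phi_Q$ is multiplicative on $B(S)$ and fixes the tails, so the
first assertion follows from Lemma~\ref{trans}. This gives one inclusion.

The elements $a$ with $\Phi_Q(a)\in N_Q$ for every countably generated face
form an ideal. For the other inclusion we show that they are quasinilpotent.
Suppose that one of them has $r(a)=1$.

Consider the open sets $O\subseteq S$, possibly empty, with $O+S\subseteq O$.
Each $B(O)$ is a closed ideal of $B(S)$, and
$B(\bigcup O_i)=\overline{\bigcup B(O_i)}$ for a chain of such sets. By (A)
we can choose $O$ maximal subject to $r(a+B(O))=1$.

We claim that $Q=S\setminus O$ is a face. It is nonempty, and $s+t\in Q$
implies $s,t\in Q$. Suppose that $s_1,s_2\in Q$ and $s_1+s_2\in O$. Choose
open neighbourhoods $V_i\subseteq S$ of $s_i$ with $V_1+V_2\subseteq O$, and
put $O_i=O\cup V_i\cup(V_i+S)$. Then $r(a+B(O_i))<1$ by maximality, and
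$B(O_1)B(O_2)\subseteq B(O)$. By (B), $\dist(a^{2n},B(O))\to0$, which is
impossible. This proves the claim.

Let $x=\Phi_Q(a)$. Since $\Phi_Q$ is a homomorphism and $a-x\in B(O)$, we
have $r(x)=1$. For $q\in Q$, the set $O'=O\cup(q+S)$ contains $2q$, so it is
strictly larger than $O$. As $\Phi_Q(B(O'))=T_q$, we obtain $r(x+T_q)<1$.

Finally we check that $Q$ is countably generated. The element $x$ is the
limit of a sequence of band-limited elements with Arveson spectra in $Q$.
These spectra are covered by countably many open sets $q_k-Q$, with
$q_k\in Q$. Let $\Sigma$ be the countable semigroup generated by the $q_k$.
Then $Q_0=S\cap(\Sigma-S)$ is a face contained in $Q$, it has $\Sigma$ as a
cofinal subset, and $x\in B(Q_0)$. If there were $q\in Q\setminus Q_0$, then
$\Phi_{Q_0}$ would kill $T_q$ and fix each $x^n$. This would give
$\dist(x^n,T_q)\ge\|x^n\|\ge1$ for all $n$, contrary to $r(x+T_q)<1$. So
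$Q=Q_0$.

Proposition~\ref{key} now gives $\Phi_Q(a)\notin N_Q$, a contradiction.
\end{proof}

\section{Centres and Crossed Products}

In this section $B=C\rtimes_\alpha G$, so that $B_Q=C\rtimes_\alpha G_Q$. By
duality~\cite{GL}, the $\theta$-invariant closed ideals of $B_Q$ are exactly
the ideals $I\rtimes_\alpha G_Q$, where $I$ is a $G_Q$-invariant closed ideal
of $C$. The corresponding quotient is $(C/I)\rtimes_\alpha G_Q$.

\begin{proof}[Proof of Theorem~\ref{cone}]
The only face is $S$, and $N_S=I\rtimes_\alpha\bbR^d$. By
Theorem~\ref{main}, the radical is $N_S\cap(C\times_\alpha S)$. This contains
$I\times_\alpha S$. Conversely, if $a$ is in the intersection and $(u_i)$ is
an approximate unit of $I$, then $a=\lim au_i\in I\times_\alpha S$.
\end{proof}

Let $X$ be the primitive ideal space of $C$, with the action
$\phi_s(x)=\alpha_s^{-1}(x)$, and write $c(x)$ for the image of $c$ in $C/x$.
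A set $V\subseteq X$ is \emph{$Q$-wandering} if there is $q\in Q$ such that
$V\cap\phi_s^{-1}(V)=\emptyset$ for all $s\in q+Q$.

\begin{definition}
The \emph{$Q$-centre} $X_Q$ is the largest closed $G_Q$-invariant subset of
$X$ which has no nonempty relatively open $Q$-wandering subset. We write
$I_Q$ for the ideal of elements of $C$ vanishing on $X_Q$.
\end{definition}

The centre exists because the closure of a union of such sets is another one.

\begin{theorem}\label{centre}
Suppose that $C$ is commutative or that $G$ is discrete. Then
$a\in C\times_\alpha S$ lies in the radical if and only if
$\Phi_Q(a)\in I_Q\rtimes_\alpha G_Q$ for every countably generated face $Q$.
For discrete $G$, this means that the $s$-th Fourier coefficient of $a$
vanishes on $X_Q$ for every such face containing $s$.
\end{theorem}

\begin{proof}
We show that $N_Q=I_Q\rtimes_\alpha G_Q$, and may assume that $G=G_Q$. By
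Lemma~\ref{baire}, it is enough to prove the following statement and apply it
to the quotients of $C$ by invariant ideals: $B$ has a nonzero wandering
ideal if and only if $X$ has a nonempty open $Q$-wandering set.

Suppose that $V$ is such a set, and let $c\ge0$ be a nonzero element of $C$
vanishing off $V$. Then $cT_qc=0$ for some $q$. By \eqref{tail}, any nonzero
element of $cBc$ generates a wandering ideal.

Conversely, suppose that $I$ is a nonzero wandering ideal but that $X$ has no
nonempty open $Q$-wandering set. The closed span of the ideals
$\theta_\gamma(I)$ is $I_0\rtimes_\alpha G$ for some $I_0\ne0$. For $a$ in
this ideal put
\[ \beta_N(a)=\lim_q\ \sup\{\|ab_{N-1}a\cdots ab_1a\|:
 b_i\in T_q,\ \|b_i\|\le1\}. \]
Given $\varepsilon>0$, write $a=j_1+\dots+j_k+e$, where each $j_i$ lies in a
wandering ideal and $\|e\|<\varepsilon$, and expand the product. If some
$j_i$ occurs twice in a word, the factor between the two occurrences is
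bounded. By \eqref{absorb} and band-limited approximation, its distance from
any fixed tail tends to zero uniformly as $q$ increases. Such words therefore
vanish in the limit. With $M=\sum\|j_i\|$ we get
$\beta_N(a)\le\sum_{l\le k}\binom NlM^l\varepsilon^{N-l}$ for $N\ge k$. As
$\varepsilon$ was arbitrary,
\begin{equation}\label{beta}
\lim_N\beta_N(a)^{1/N}=0.
\end{equation}

On the other hand, given a nonempty open set $V$, $q\in Q$ and $N$, there are
$x\in X$ and $0=s_1,s_2,\dots,s_N$ with
\[ \phi_{s_i}(x)\in V,\qquad t_i:=s_{i+1}-s_i\in q+Q. \]
This follows by induction on $N$, because the nonempty open set
$\bigcap_{i\le N}\phi_{s_i}^{-1}(V)$ is not $Q$-wandering.

If $G$ is discrete, take $a\in I_0$ with $\|a\|>1$, and let
$V=\{y:\|a(y)\|>1\}$. For $b_i=U_{t_i}d_i$ with $d_i\in C$, the product is
\[ U_{s_N}\,\alpha_{s_N}(a)\,\alpha_{s_{N-1}}(d_{N-1}a)\cdots
 \alpha_{s_1}(d_1a). \]
In an irreducible representation with kernel $x$, every $\alpha_{s_i}(a)$ has
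norm greater than $1$. By Kadison's transitivity theorem we can choose
contractions $d_i$ for which the product has norm at least $1$. So
$\beta_N(a)\ge1$, contrary to \eqref{beta}.

If $C=C_0(X)$, choose a compact neighbourhood $W$ of $0$, a nonempty open set
$V$ and a nonnegative $F\in C_c(G,I_0)$ such that $F(t)\ge1$ on $\phi_W(V)$
for $t\in W-W$. Let $a=\int U_tF(t)\,dt$. Represent $B$ on $L^2(G)$, with
$f\in C$ acting as multiplication by $s\mapsto f(\phi_s(x))$ and $U_t$ as
translation. Then $a$ preserves positivity, and
$a1_{s_i+W}\ge|W|\,1_{s_i+W}$ for each $i$. The contractions
$b_i=U_{t_i}a/\|a\|$ lie in any prescribed tail if $q$ is large enough. Hence
$\beta_N(a)\ge|W|^{2N-1}\|a\|^{1-N}$, again contrary to \eqref{beta}.
\end{proof}

The hypothesis of Theorem~\ref{centre} cannot be dropped, as the following
example shows.

\begin{example}
Let $\sigma$ be an alternating bilinear form on $\bbR^d$. Let $(V_s)$ be a
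strongly continuous family of unitaries with
$V_sV_t=e^{i\sigma(s,t)/2}V_{s+t}$. Let $C$ be the compact operators, with
$\alpha_s=\operatorname{Ad}V_s$, and let $S$ be a nonempty open convex cone.
Here $X$ is one point. We claim that \emph{$C\times_\alpha S$ is semisimple
if $S$ meets the kernel of $\sigma$, and is a radical algebra otherwise.}

The multipliers $W_s=U_sV_s$ commute with $C$ and satisfy
$W_sU_t=e^{i\sigma(t,s)}U_tW_s$. If $h\in S\cap\ker\sigma$, then $W_h$ is
central, so it is a scalar in each irreducible representation. For
$b\in C_c(\bbR^d,C)$, the elements $W_h^nb$ eventually lie in any given tail.
Thus every irreducible representation is recurrent.

If $S\cap\ker\sigma=\emptyset$, the separation theorem gives a linear
functional which vanishes on $\ker\sigma$ and is positive on $S$. It has the
form $\sigma(\cdot,v)$. In an irreducible representation, let $A$ be the
generator of the group $(W_{\tau v})_{\tau\in\bbR}$. Then $C$ preserves the
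spectral subspaces of $A$, and $U_t$ shifts them by $\sigma(t,v)$. A vector
with bounded spectral support therefore gives a state which vanishes on some
tail. By Lemma~\ref{trans}, no representation is recurrent. The claim now
follows from Theorem~\ref{cone}.
\end{example}

\section{Irreversible Systems and the Prime Radical}

Now let $X$ be any locally compact Hausdorff space, and let
$(\phi_n)_{n\in\bbZ_+^d}$ be an action by continuous proper maps. As
in~\cite{DKM}, $\mcA=C_0(X)\times_\phi\bbZ_+^d$ is the closed span of the
monomials $U_nf$, acting on $\ell^2(X)\otimes\ell^2(\bbZ_+^d)$ by
\[ U_nf(\xi\otimes e_k)=(f\circ\phi_k)\xi\otimes e_{k+n}. \]
The Fourier coefficient maps $E_n:\mcA\to C_0(X)$ are contractive. A closed
ideal $\mcJ$ which is invariant under automorphisms contains $a$ if and only
if it contains every $U_nE_n(a)$. These facts are proved in
\cite[Section~0.1]{DKM}, without using metrisability or surjectivity. Such an
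ideal therefore has the form
\begin{equation}\label{form}
\mcJ=\{a:E_n(a)|_{Z_n}=0\text{ for all }n\}
\end{equation}
for unique closed sets $Z_n$, its \emph{zero sets}. We have
$Z_m\subseteq Z_n$ when $m\ge n$.

\begin{definition}\label{derived}
For $n\in\bbZ_+^d$, let $R_n$ be the set of points $x$ which lie in the
closure of $\{\phi_m(x):m\ge n\}$.

Define closed sets $X_n^\nu$ by recursion on $\nu$. Put $X_n^0=X$, and take
intersections at limit ordinals. Let $x\in X_n^{\nu+1}$ if, for every
neighbourhood $V$ of $x$ and every $N\ge1$, there are $0=s_1,s_2,\dots,s_N$
in $\bbZ_+^d$ with $s_{i+1}\ge s_i+n$, and a point $y\in X^\nu_{s_N+n}$, such
that $\phi_{s_i}(y)\in V$ for all $i$.
\end{definition}

For metrisable $X$, the set $R_n$ is the set of $J$-recurrent points
of~\cite{DKM}, where $J$ is the support of $n$.

\begin{theorem}\label{irrev}
$(i)$ For every ordinal $\nu$, the zero sets of $\mcP_\nu$ are the sets
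$X_n^\nu$. In particular, those of $\overline{\prad\mcA}$ are the sets
$X_n^1$.

$(ii)$ We have $\rad\mcA=\mcP_\infty$, and the zero sets of this ideal are
the sets $\overline{R_n}$.
\end{theorem}

\begin{proof}
(i) Each $\mcP_\nu$ is invariant under automorphisms, so it has the form
\eqref{form}. We use induction; the cases of zero and of limit ordinals are
clear. Assume the assertion for $\nu$, and let $Z_n$ be the zero sets of
$\mcP_{\nu+1}$.

Suppose that $x\notin X_n^{\nu+1}$, as witnessed by $V$ and $N$. Take $f$
supported in $V$ with $f(x)\ne0$, and put $a=U_nf$. Consider a product
\begin{equation}\label{prod}
ab_{N-1}a\cdots ab_1a,
\end{equation}
where each $b_i$ is a monomial or the identity. It equals $U_{s_N+n}h$, where
$s_1=0$, $s_{i+1}\ge s_i+n$, and $h$ is a multiple of
$\prod_if\circ\phi_{s_i}$. Thus $h$ vanishes on $X^\nu_{s_N+n}$, and the
product lies in $\mcP_\nu$. So $a$ generates a nilpotent ideal modulo
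$\mcP_\nu$, and $x\notin Z_n$.

Conversely, suppose that $x\notin Z_n$. There is $a=U_nf\in\mcP_{\nu+1}$ with
$|f|\ge1$ on a neighbourhood $V$ of $x$. By Dixon's theorem, $a=j+e$, where
$\|e\|\le1/2$ and $j$ lies in an ideal whose $k$-th power is contained in
$\mcP_\nu$, for some $k$. For contractions $b_i$, the distance of
\eqref{prod} from $\mcP_\nu$ is then at most
\[ \sum_{l<k}\binom Nl\|j\|^l2^{l-N}. \]
Fix $N$ so large that this is less than $1$. If $x\in X_n^{\nu+1}$, take $y$
and $s_i$ as in Definition~\ref{derived}. Put $b_i=U_{s_{i+1}-s_i-n}h_i$,
where $0\le h_i\le1$ and $h_i(\phi_{s_i+n}(y))=1$. The coefficient of
\eqref{prod} has modulus at least $1$ at the point $y\in X^\nu_{s_N+n}$. So
the distance is at least $1$, a contradiction.

(ii) Since $\mcP_\infty\subseteq\rad\mcA$, it suffices to prove two things:
$R_n$ lies in the $n$-th zero set of $\rad\mcA$, and the $n$-th zero set of
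$\mcP_\infty$ lies in $\overline{R_n}$.

For the first we follow \cite[Lemma~5]{DKM}, with neighbourhoods in place of
sequences. Let $x\in R_n$. There are only finitely many possible supports, so
for some $K\supseteq\supp n$ the point $x$ lies in the closure of
$\{\phi_m(x):\supp m=K\}$. By composing returns, we see that $x$ returns to
each of its neighbourhoods at arbitrarily large times in $\bbZ_+^K$.

If $x$ is outside the zero set, there is $U_nf\in\rad\mcA$ with $f\ge0$, and
$f\ge1$ on an open set $V_0\ni x$. Choose inductively $m_k\in\bbZ_+^K$ with
\[ g_k:=m_k-(m_1+\dots+m_{k-1})\ge n,\qquad
 x\in V_k:=V_{k-1}\cap\phi_{m_k}^{-1}(V_{k-1}). \]
For $i=\sum\varepsilon_k2^{k-1}$ in binary, put $s_i=\sum\varepsilon_km_k$.
Then $\phi_{s_i}(x)\in V_0$. For $i\ge1$ we have $s_i-s_{i-1}=g_{k(i)}$,
where $2^{k(i)-1}$ is the largest power of $2$ dividing $i$. The element
$a=\sum_k2^{-k}U_{g_k}f$ is in the radical and has nonnegative coefficients.
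Since $\sum_{i\le N}k(i)\le2N$,
\[ \|a^N\|\ge E_{s_N}(a^N)(x)\ge\prod_{i=1}^N2^{-k(i)}\ge4^{-N}. \]
This is impossible, as $a$ is quasinilpotent.

For the second, choose $\nu$ with $\mcP_\nu=\mcP_\infty$, so that
$X_n^{\nu+1}=X_n^\nu$ for all $n$. Let $V_0$ be a relatively compact open set
meeting $X_n^\nu$. Using Definition~\ref{derived} with $N=2$, choose
inductively $m_k\ge n$ such that
$V_k=V_{k-1}\cap\phi_{m_k}^{-1}(V_{k-1})$ meets $X_n^\nu$. Take
$y\in\bigcap_k\overline{V_k}$. Let $\Sigma$ be the set of sums
$\sum_{k\in F}m_k$ with $F$ finite and nonempty. Then
$\phi_s(y)\in\overline{V_0}$ for all $s\in\Sigma$.

Every such set of finite sums belongs to an idempotent ultrafilter $u$ on the
semigroup \cite[Lemma~5.11]{HS}. Put
$x=\lim_{s\to u}\phi_s(y)\in\overline{V_0}$. By continuity and idempotence,
\[ \lim_{s\to u}\phi_s(x)=\lim_{s\to u}\lim_{t\to u}\phi_{s+t}(y)=x. \]
Since $s\ge n$ for all $s\in\Sigma$, we get $x\in R_n$. So every compact
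neighbourhood of a point of $X_n^\nu$ meets $R_n$, as required.
\end{proof}

When $d=1$ we have $X_0^\nu=R_0=X$. For $n\ge1$ we have $R_n=X_r$, and
$X^\nu:=X_n^\nu$ does not depend on $n$. A point lies in $X^{\nu+1}$ exactly
when each of its neighbourhoods is visited arbitrarily many times by orbits
in $X^\nu$. In particular $X^1=X_m$, which gives the two formulas of
Theorem~\ref{one}. Its last assertion is the case $\nu=2$ of the following
example.

\begin{example}
\emph{For every countable ordinal $\nu$, there is a homeomorphism of a
countable compact metrisable space such that $\rad\mcA=\mcP_\nu$, while
$\rad\mcA\ne\mcP_\mu$ for all $\mu<\nu$.}

Let $L_k=10^kk!$, so that $\sum_{i<k}iL_i\le L_k/5$. For a finite set
$F\subseteq\bbN=\{1,2,\dots\}$ put
\[ A_F=\Bigl\{\sum_{k\in F}j_kL_k:j_k\in\{0,1,\dots,k\}\Bigr\}. \]
Any translate of $A_F$ determines $F$. For each $m$, the set $A_F$ is the
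union of $\prod_{k\in F,\,k>m}(k+1)$ translates of $A_{F\cap[1,m]}$, at
mutual distances greater than $L_{m+1}/2$.

Let $\mcF$ be a family of finite sets which is compact in $\{0,1\}^\bbN$. Let
$Y(\mcF)\subseteq\{0,1\}^\bbZ$ consist of the empty set and all translates of
the sets $A_F$, $F\in\mcF$, with the shift acting. By the decomposition
above, if $F_i\to F$ in $\mcF$ and translates of $A_{F_i}$ converge to a
nonempty set, then the limit is a translate of $A_F$. So $Y(\mcF)$ is
countable and compact.

If $F$ is isolated in $\mcF$, it follows that the translates of $A_F$ are
isolated in $Y(\mcF)$, and an orbit visits each of them at most once. Suppose
instead that $F_i\to F$ with $F_i\ne F$. Then $A_{F_i}$ consists of
translates of $A_F$ whose number and mutual distances tend to infinity. Thus
each neighbourhood of $A_F$ is visited arbitrarily many times. By induction,
$Y(\mcF)^\mu=Y(\mcF^{(\mu)})$, where $\mcF^{(\mu)}$ is the $\mu$-th
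Cantor--Bendixson derivative.

There are such families of arbitrarily large countable rank. Indeed, given
families $\mcF_n$, move them to disjoint subsets of $\bbN$ which omit a
sequence of distinct integers $a_n$. Then
$\{\emptyset\}\cup\{\{a_n\}\cup F:n\ge1,\ F\in\mcF_n\}$ is the one-point
compactification of their disjoint union.

Choose $\mcF$ with $\mcF^{(\nu)}\ne\emptyset$, and obtain $X$ from $Y(\mcF)$
by collapsing the closed invariant set $Y(\mcF^{(\nu)})$ to a point. For
$\mu\le\nu$, the set $X^\mu$ is the image of $Y(\mcF^{(\mu)})$. These sets
decrease strictly, and $X^\nu$ is a single fixed point.
Theorem~\ref{irrev} now gives the assertion.
\end{example}

\end{document}
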